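\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,latexsym}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\IN}{{\mathbb N}}
\newcommand{\IR}{{\mathbb R}}
\newcommand{\IM}{{\mathbb M}}
\newcommand{\IS}{{\mathbb S}}
\newcommand{\w}{\omega}
\newcommand{\N}{\mathcal N}
\newcommand{\Q}{\mathcal Q}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fd}{\mathfrak d}
\newcommand{\Cof}{\mathrm{Cof}}
\newcommand{\covM}{\mathrm{cov}(\mathcal M)}

\title{$o$-Boundedness of free topological groups\\ and the iterated Scheepers property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, in ZFC, the Tychonoff spaces $X$ whose free topological group $F(X)$ is $o$-bounded. This completes the solution of a problem of Hern\'andez, Robbie and Tkachenko; the previous answer assumed that there are no $Q$-points. The condition on $X$ is an iterated form of the Scheepers property. It is consistently stronger than the known condition for the free abelian group $A(X)$: if $\fb=\fd$, the two conditions agree exactly when there are no $Q$-points. Under the Continuum Hypothesis no fixed number of iterations suffices.
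\end{abstract}

\section*{Introduction}
\subsection*{The problem and earlier answers}

Hern\'andez, Robbie and Tkachenko \cite{HRT} asked for a description of the spaces $X$ for which the free topological group $F(X)$, or the free abelian topological group $A(X)$, is $o$-bounded or strictly $o$-bounded. Zdomskyy \cite{Zd} settled three of these four questions. Here we settle the fourth, which concerns the $o$-boundedness of $F(X)$. All spaces are nonempty and Tychonoff, and $\IN=\w\setminus\{0\}$.

\footnotetext{\emph{Keywords and phrases.} Free topological group, $o$-boundedness, Scheepers property, multicovered space, $Q$-point.

\emph{2020 MSC.} Primary: 54D20, 22A05. Secondary: 03E17, 54H11.}

A subset $Z$ of a topological group $G$ is \emph{$o$-bounded in $G$} if for any neighborhoods $O_n$, $n\in\w$, of the identity $e$ there are finite sets $K_n\subset G$ with $Z\subset\bigcup_nK_nO_n$. For $Z=G$ this defines \emph{$o$-bounded groups}. A set is \emph{$u$-bounded}, where $u$ is a cover, if finitely many members of $u$ cover it. A space is \emph{Scheepers} if for any open covers $u_n$, $n\in\w$, there are $u_n$-bounded sets $B_n$ such that every finite subset of the space lies in some $B_n$. A \emph{$Q$-point} is a free ultrafilter on $\w$ such that every finite-to-one function on $\w$ is injective on one of its members. Two results precede ours.
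\begin{itemize}
\item[(A)] (Zdomskyy \cite[Theorem~1]{Zd}.) The group $A(X)$ is $o$-bounded if and only if all continuous metrizable images of $X$ are Scheepers.
\item[(B)] (Banakh, Repov\v s and Zdomskyy \cite[Theorem~1.2]{BRZ}.) If there are no $Q$-points, then the same condition is equivalent to the $o$-boundedness of $F(X)$, and also to that of all finite powers of $F(X)$.
\end{itemize}
The characterization in (B) was first announced without any set-theoretic assumption, see \cite[Remark~3]{Zd} and \cite{BZ}. It is explained in \cite{BRZ} that the intended proof breaks down in the presence of a $Q$-point. We shall see that the announced statement itself fails under the Continuum Hypothesis, so a different condition is needed.

\subsection*{Iterated selection principles and the characterization}

As in \cite{Zd,BZ}, a \emph{multicovered space} is a set $X$ with a family $\lambda$ of covers. It is \emph{Menger} (\emph{Scheepers}) if for any $u_n\in\lambda$, $n\in\w$, there are $u_n$-bounded sets $B_n$ such that every point (finite subset) of $X$ lies in some $B_n$. On a topological group $G$ we use the left, two-sided and Roelcke multicovers $\lambda_L$, $\lambda_{L\vee R}$ and $\lambda_{L\wedge R}$. They consist, respectively, of the covers
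\[ \{gO:g\in G\},\qquad \{gO\cap Og:g\in G\},\qquad \{OgO:g\in G\}, \]
where $O$ is an open neighborhood of $e$. Thus $G$ is $o$-bounded precisely when $(G,\lambda_L)$ is Menger.

For a space $X$ let $\N(X)$ consist of the preimages of open covers under continuous maps of $X$ onto metrizable spaces. These covers form a base of the universal uniformity of $X$. They consist of cozero sets, and every countable cozero cover is among them. We call $X$ \emph{pseudo-$\aleph_1$-compact} if all its continuous metrizable images are separable or, equivalently, if every cover in $\N(X)$ has a countable subcover.

We iterate the semi-direct product of multicovers from \cite{BRZ}. Put $\lambda^{\ltimes1}=\lambda$, and let $\lambda^{\ltimes(m+1)}$ consist of all covers of $X^{m+1}$ of the form
\[ \{W\times U: W\in w,\ U\in u_W\}, \]
where $w\in\lambda^{\ltimes m}$ and $u_W\in\lambda$ for each $W\in w$. Unlike in a direct power, the cover of the last factor may depend on $W$.

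There is a related property that involves no products. An \emph{array} on $X$ is a family $(U_{n,k})_{n,k\in\w}$ of cozero sets such that $U_{n,0}\subset U_{n,1}\subset\cdots$ and $\bigcup_kU_{n,k}=X$ for every $n$. For $m\in\IN$ we call $X$ \emph{$m$-Scheepers} if for every array there is $h\in\w^\w$ with the following property: for each finite $F\subset X$ there are numbers $n_0<n_1<\dots<n_m\le h(n_0)$, with $n_0$ arbitrarily large, such that
\[ F\subset U_{n_0,n_1}\cap U_{n_1,n_2}\cap\dots\cap U_{n_{m-1},n_m}. \]
A Lindel\"of space is $1$-Scheepers if and only if it is Scheepers. The next theorem, which is our main result, uses no axioms beyond ZFC.

\begin{theorem}\label{main}
The following properties of a space $X$ are equivalent:
\begin{itemize}
\item[$(1)$] $(F(X),\lambda_{L\wedge R})$ is Menger;
\item[$(2)$] $F(X)$ is $o$-bounded;
\item[$(3)$] $(F(X)^r,\lambda_{L\vee R})$ is Scheepers for all $r\in\IN$;
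\item[$(4)$] $(X^m,\N(X)^{\ltimes m})$ is Menger for all $m\in\IN$;
\item[$(5)$] $X$ is pseudo-$\aleph_1$-compact and $m$-Scheepers for all $m\in\IN$;
\item[$(6)$] every continuous metrizable image of $X$ is separable and $m$-Scheepers for all $m\in\IN$.
\end{itemize}
\end{theorem}

In particular, all finite powers of an $o$-bounded free topological group are $o$-bounded, whether or not $Q$-points exist. The number $m$ in (4) corresponds to word length. Let $F_m(X)$ be the set of words of length at most $m$ in $F(X)$.

\begin{theorem}\label{levels}
Let $X$ be a space and $m\in\IN$. Then $F_m(X)$ is $o$-bounded in $F(X)$ if and only if $(X^m,\N(X)^{\ltimes m})$ is Menger.
\end{theorem}

The idea that semi-direct products control multiplication in a topological group comes from \cite{BRZ}, as does their connection with $Q$-points. To show that our conditions are also necessary, we make $F(X)$ act on the plane.

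\subsection*{The role of $Q$-points}

We refer to \cite{Bl} for the cardinals $\fb$, $\fd$ and $\covM$. Let $\IS$ be the set of nondecreasing unbounded functions in $\w^\w$. For a free ultrafilter $\Q$, write $f\le_\Q g$ if $\{n:f(n)\le g(n)\}\in\Q$. Consider the following condition, of the kind studied in \cite{BM}:
\begin{itemize}
\item[$(*)$] every subset of $\IS$ of size less than $\fd$ has an upper and a lower bound in $(\IS,\le_\Q)$.
\end{itemize}

\begin{theorem}\label{qpoint}
Suppose that some $Q$-point satisfies $(*)$. This is the case if $\fb=\fd$ and a $Q$-point exists. Then there is a Scheepers space $X\subset2^\w$ such that $F_2(X)$ is not $o$-bounded in $F(X)$. In particular, $A(X)$ is $o$-bounded and $F(X)$ is not.
\end{theorem}

So when $\fb=\fd$, the assumption in (B) is necessary as well as sufficient.

\begin{corollary}\label{indep}
The statement ``for every space $X$, the group $F(X)$ is $o$-bounded if and only if $A(X)$ is'' is independent of ZFC. If $\fb=\fd$, it holds if and only if there are no $Q$-points.
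\end{corollary}
\begin{proof}
The second assertion follows from (A), (B) and Theorem~\ref{qpoint}. The Continuum Hypothesis implies $\fb=\fd$ and the existence of $Q$-points, while Laver's model has no $Q$-points \cite{Mi}.
\end{proof}

Next we show that conditions (4)--(6) of Theorem~\ref{main} cannot be restricted to finitely many $m$. The hypothesis below follows from $\fd=\aleph_1$, and also from Martin's Axiom.

\begin{theorem}\label{hierarchy}
Suppose that $\covM=\fd$ and $\fd$ is regular. For every $m\in\IN$ there is a space $X\subset2^\w$ which is $m$-Scheepers but not $(m+1)$-Scheepers, and such that $F_m(X)$ is $o$-bounded in $F(X)$ but $F_{m+1}(X)$ is not.
\end{theorem}

Spaces $X$ and $Y$ are \emph{$A$-equivalent} if $A(X)$ and $A(Y)$ are topologically isomorphic. They are \emph{$l$-equivalent} if the spaces $C_p(X)$ and $C_p(Y)$ of continuous real functions, with the pointwise topology, are linearly homeomorphic. The latter relation preserves the Scheepers property \cite{Zd} and the Menger property \cite{Kr}. Our characterization gives a result of the same type. In spite of Theorem~\ref{qpoint}, the topological group $A(X)$ does determine whether $F(X)$ is $o$-bounded.

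\begin{corollary}\label{invariant}
Let $F(X)$ be $o$-bounded. If $Y$ is $A$-equivalent to $X$, or if $Y$ is pseudo-$\aleph_1$-compact and $l$-equivalent to $X$, then $F(Y)$ is $o$-bounded.
\end{corollary}

\section*{Proofs}

In the definitions of the Menger property and of $o$-boundedness we may require that each point be covered for infinitely many $n$. To see this, apply the definition to every tail of the given sequence and take finite unions. We use this without further mention.

Following a method that goes back to Hurewicz, we translate covers into functions. For $f,g\in\w^\w$ we write $f\le g$ ($f\le^*g$) if $f(n)\le g(n)$ for all (all but finitely many) $n$. A set $D\subset\w^\w$ is \emph{dominating} if it is $\le^*$-cofinal. Thus $D$ is nondominating if and only if it has a \emph{witness}, that is, a function $h$ such that each $d\in D$ satisfies $d(n)\le h(n)$ for infinitely many $n$. Countably many witnesses have a common $\le^*$-bound, so a countable union of nondominating sets is nondominating.

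Let $\IM$ be the set of nondecreasing $f\in\w^\w$ with $f(n)>n$ for all $n$, and let $f^m$ denote the $m$-th iterate of $f$. The set $\IM$ is closed under composition and finite maxima. Composition in $\IM$ is monotone in both arguments, for $\le$ as well as for $\le^*$, and
\begin{equation}\label{maxcomp}
\max(f,g)\le f\circ g\qquad\mbox{for all }f,g\in\IM.
\end{equation}

A \emph{gauge} on a space $X$ is a map $\Psi:X\to\IM$, $x\mapsto\Psi_x$, such that all sets $\{x:\Psi_x(n)\le k\}$ are cozero. These sets then form an array. Conversely, the \emph{gauge of an array} $(U_{n,k})$ is defined by
\[ \Psi_x(n)=\min\{k>n: x\in U_{i,k}\mbox{ for all }i\le n\}. \]
It is a gauge, and $\Psi_x(n)\le k$ implies $x\in U_{n,k}$. The maximum of two gauges is again a gauge. For a nonempty finite $F\subset X$ and for $\bar x=(x_1,\dots,x_m)\in X^m$ put
\[ \Psi_F=\max_{x\in F}\Psi_x,\qquad \Psi_{\bar x}=\Psi_{x_m}\circ\dots\circ\Psi_{x_1},\qquad D_m(\Psi)=\{\Psi_{\bar x}:\bar x\in X^m\}. \]
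For the empty tuple, $\Psi_{\bar x}$ is the identity. We say that $X$ has property $(P_m)$ if $D_m(\Psi)$ is nondominating for every gauge $\Psi$ on $X$.

\begin{lemma}\label{basic}
Let $X$ be a space.
\begin{itemize}
\item[$(a)$] $X$ is $m$-Scheepers if and only if for every gauge $\Psi$ the set of all $\Psi_F^m$, where $F\subset X$ is finite and nonempty, is nondominating.
\item[$(b)$] If $X$ is $m$-Scheepers, then it has $(P_m)$. If $X$ has $(P_m)$ for all $m$, then it is $m$-Scheepers for all $m$.
\item[$(c)$] For every gauge $\Psi$ and every $n$ there is a continuous $\varphi_n:X\to\IR$ with $\Psi_x(n)\le\varphi_n(x)$ for all $x$.
\end{itemize}
\end{lemma}
\begin{proof}
$(a)$ Let $X$ be $m$-Scheepers, and take $h$ for the array $U_{n,k}=\{x:\Psi_x(n)\le k\}$. Numbers $n_0,\dots,n_m$ as in the definition satisfy $\Psi_F(n_i)\le n_{i+1}$ for $i<m$, so $\Psi_F^m(n_0)\le n_m\le h(n_0)$. Hence $h$ is a witness. Conversely, let $\Psi$ be the gauge of a given array and let $h$ be a witness. Whenever $\Psi_F^m(n)\le h(n)$, the numbers $n_i=\Psi_F^i(n)$ are as required.

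$(b)$ If $\bar x\in F^m$, then $\Psi_{\bar x}\le\Psi_F^m$. On the other hand, by (\ref{maxcomp}) the function $\Psi_F^m$ lies below a member of $D_{m|F|}(\Psi)$. Now apply $(a)$.

$(c)$ Choose continuous $p_k:X\to[0,1]$ such that $p_k(x)>0$ exactly when $\Psi_x(n)\le k$, and let $p=\sum_k2^{-k}p_k$. If $\Psi_x(n)=k$, then $0<p(x)\le2^{1-k}\le1/k$. Put $\varphi_n=1/p$.
\end{proof}

\begin{lemma}\label{semi}
The multicovered space $(X^m,\N(X)^{\ltimes m})$ is Menger if and only if $X$ is pseudo-$\aleph_1$-compact and has $(P_m)$.
\end{lemma}
\begin{proof}
Write $\N=\N(X)$. Our inductions start with the one-point set $X^0$ and its trivial cover.

Assume the Menger property. For $u\in\N$ the cover $\{U\times X^{m-1}:U\in u\}$ belongs to $\N^{\ltimes m}$ and so has a countable subcover. Hence $X$ is pseudo-$\aleph_1$-compact. Let $\Psi$ be a gauge, and let $u_k\in\N$ be the cover by the sets $\{x:\Psi_x(k)\le l\}$, $l\in\w$. Fix $n$. By induction on $j$ we get a cover in $\N^{\ltimes j}$ such that the function $\bar x\mapsto\Psi_{\bar x}(n)$ is bounded on each of its members: if this function is bounded by $k$ on $W$, take $u_W=u_k$ at the next step. Let $w_n$ be the cover obtained for $j=m$. Choose $w_n$-bounded sets $B_n$ covering each point of $X^m$ infinitely often, and let $h(n)$ bound $\Psi_{\bar x}(n)$ on $B_n$. Then $h$ is a witness for $D_m(\Psi)$.

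For the converse, let $X$ be pseudo-$\aleph_1$-compact. We claim that for every $w\in\N^{\ltimes j}$ there is a gauge $\Psi$ such that all the sets
\[ B_k=\{\bar x\in X^j:\Psi_{\bar x}(0)\le k\},\qquad k\in\w, \]
are $w$-bounded. This is trivial for $j=0$. Suppose that $\Psi$ works for $w$, and let $w'=\{W\times U:W\in w,\ U\in u_W\}$. Choose finite families $v_k\subset w$ covering $B_k$, and countable subcovers $\{U^W_i:i\in\w\}$ of $u_W$. Let $\Phi$ be the maximum of $\Psi$ and the gauge of the array
\[ U_{k,l}=\bigcap_{W\in v_k}\ \bigcup_{i\le l}U^W_i . \]
Suppose that $\Phi_x(\Phi_{\bar x}(0))\le l$, and put $k=\Phi_{\bar x}(0)$. Then $k<l$, $\bar x\in B_k$ and $x\in U_{k,l}$. So $(\bar x,x)$ lies in one of the finitely many sets $W\times U_i^W$ with $W\in\bigcup_{k<l}v_k$ and $i\le l$. Thus $\Phi$ works for $w'$, and the claim follows.

Given $w_n\in\N^{\ltimes m}$, $n\in\w$, take corresponding gauges $\Psi^{(n)}$ and define a gauge by $\Psi_x(k)=\max_{n\le k}\Psi^{(n)}_x(k)$. For $\bar x\in X^m$ we have $\Psi^{(n)}_{\bar x}(0)\le\Psi^{(n)}_{\bar x}(n)\le\Psi_{\bar x}(n)$. Hence, if $h$ is a witness for $D_m(\Psi)$, the sets $\{\bar x:\Psi_{\bar x}(n)\le h(n)\}$ are $w_n$-bounded and cover $X^m$.
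\end{proof}

The next two lemmas compare multiplication in $F(X)$ with composition in $\IM$, first from above and then from below.

\begin{lemma}\label{upper}
Let $X$ be pseudo-$\aleph_1$-compact, and let $O_n$, $n\in\w$, be neighborhoods of $e$ in $F(X)$. There are symmetric neighborhoods $V_n\subset O_n$ of $e$, finite symmetric sets $C_0\subset C_1\subset\cdots$ containing $e$, and a gauge $\Psi$ on $X$ such that
\[ x_m^{\varepsilon_m}\cdots x_1^{\varepsilon_1}\in C_{\Psi_{\bar x}(n)+1}V_n \]
for all $m,n\in\w$, all $\bar x=(x_1,\dots,x_m)\in X^m$ and all signs $\varepsilon_i=\pm1$.
\end{lemma}
\begin{proof}
The sets $V=\{g:\rho(g,e)<1\}$, where $\rho$ is a continuous left-invariant pseudometric on $F(X)$, form a base at $e$. Each of them is symmetric and cozero. Moreover, $X$ is separable in the pseudometrics $\rho(x,y)$ and $\rho(x^{-1},y^{-1})$, so $X\cup X^{-1}\subset SV$ for some countable set $S$.

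Choose $V_0,C_0,V_1,C_1,\dots$ in this order, where $V_n\subset O_n$ is a set of the above form and $C_n\ni e$ is finite and symmetric, so that
\[ V_{n+1}V_{n+1}\subset V_n,\qquad C_nC_n\subset C_{n+1},\qquad c^{-1}V_{n+1}c\subset V_n\ \mbox{ for }c\in C_n. \]
Together with $V_n$ fix a set $S_n=\{s_{n,j}:j\in\w\}$ with $X\cup X^{-1}\subset S_nV_n$, and include in $C_n$ all $s_{i,j}$ with $i,j\le n$. Then the sets
\[ U_{n,k}=\{x\in X: x,x^{-1}\in C_kV_{n+2}\} \]
form an array. Let $\Psi$ be its gauge.

Put $n_0=n$ and $n_i=\Psi_{x_i}(n_{i-1})$ for $1\le i\le m$. Then $x_i^{\varepsilon_i}=c_iv_i$ with $c_i\in C_{n_i}$ and $v_i\in V_{n_{i-1}+2}$. Let $d_0=e$ and $d_i=c_id_{i-1}$. Since $n_{i-1}+1\le n_i$, induction gives $d_i\in C_{n_i+1}$. Therefore
\[ v_i':=d_{i-1}^{-1}v_id_{i-1}\in V_{n_{i-1}+1}\subset V_{n+i}, \]
and
\[ c_mv_m\cdots c_1v_1=d_mv_m'\cdots v_1'\in C_{n_m+1}V_{n+m}\cdots V_{n+1}\subset C_{n_m+1}V_n. \]
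It remains to note that $n_m=\Psi_{\bar x}(n)$.
\end{proof}

The homeomorphisms of $\IR^2$ form a topological group in the compact-open topology \cite{Ar}. Let $\Gamma$ be its subgroup consisting of the maps
\[ (s,r)\mapsto(T(s),\,r+c(s)), \]
where $T$ is an increasing homeomorphism of $\IR$ and $c:\IR\to\IR$ is continuous. Elements of $\Gamma$ commute with vertical translations, and passing to the first component $T$ is a homomorphism.

\begin{lemma}\label{lower}
Let $\Psi$ be a gauge on a space $X$ with at least two points. There is a continuous homomorphism $F(X)\to\Gamma$, $g\mapsto H_g$, with the following properties, where $T_g$ is the first component of $H_g$.
\begin{itemize}
\item[$(a)$] If $\bar x=(x_1,\dots,x_m)\in X^m$ and $g=x_m\cdots x_1$, then $T_g(n)\ge\Psi_{\bar x}(n)$ for all $n\in\w$.
\item[$(b)$] There is $t\in F(X)$ such that $H_{g^{-1}tg}(s,r)=(s,\,r+T_g(s))$ for all $g\in F(X)$ and $(s,r)\in\IR^2$.
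\end{itemize}
\end{lemma}
\begin{proof}
Fix distinct points $a,b\in X$ and a continuous $\tau:X\to\IR$ with $\tau(a)=0$ and $\tau(b)=1$. Take $\varphi_n$ from Lemma~\ref{basic}$(c)$ and put
\[ \theta(x,n)=\max\{\varphi_i(z):i\le n,\ z\in\{x,a,b\}\}. \]
Extend $\theta(x,\cdot)$ to $\IR$ so that it is affine on each $[n,n+1]$, $n\in\w$, and constant on $(-\infty,0]$. Then $\theta$ is continuous on $X\times\IR$ and nondecreasing in the second variable. Hence $T_x(s)=s+\theta(x,s)$ is an increasing homeomorphism of $\IR$. Define
\[ H_x(s,r)=(T_x(s),\,r+\tau(x)s). \]
This expression is jointly continuous in $(x,s,r)$, so $x\mapsto H_x$ is a continuous map into $\Gamma$. Extend it to a continuous homomorphism on $F(X)$.

If $k\in\w$ and $s\ge k$, then $T_x(s)\ge T_x(k)\ge\Psi_x(k)$. This gives $(a)$ by induction on $m$. Since $T_a=T_b$, the element $t=a^{-1}b$ acts by $H_t(s,r)=(s,r+s)$. Consequently
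\[ H_tH_g(s,r)=H_g(s,r)+(0,T_g(s))=H_g(s,\,r+T_g(s)), \]
which is $(b)$.
\end{proof}

\begin{lemma}\label{narrow}
If $(F(X),\lambda_{L\wedge R})$ is Menger, or if $X$ is $o$-bounded in $F(X)$, then $X$ is pseudo-$\aleph_1$-compact.
\end{lemma}
\begin{proof}
In both cases, for every neighborhood $O$ of $e$ there is a countable $S\subset F(X)$ with $X\subset OSO$. Let $f$ map $X$ continuously onto a metric space $Y$. Embed $Y$ isometrically into a Banach space $E$, and extend $f$ to a continuous homomorphism $F(X)\to E$. Taking for $O$ the preimage of the open $\varepsilon/2$-ball about $0$, we see that countably many $\varepsilon$-balls of $E$ cover $Y$. As $\varepsilon>0$ is arbitrary, $Y$ is separable.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{main}.}
The implications $(3)\Rightarrow(2)\Rightarrow(1)$ hold because $gO\cap Og\subset gO\subset OgO$. Lemmas~\ref{basic}$(b)$ and~\ref{semi} give $(4)\Leftrightarrow(5)$. For $(5)\Leftrightarrow(6)$, note that a continuous preimage of an array is an array, and that every array on $X$ is the preimage of an array on a continuous image of $X$ in $\IR^{\w\times\w}$.

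$(5)\Rightarrow(3)$. Let $W_n$, $n\in\w$, be open neighborhoods of the identity in $F(X)^r$. Choose neighborhoods $O_n$ of $e$ in $F(X)$ such that the $r$-th Cartesian power of $O_nO_n$ lies in $W_n$, and apply Lemma~\ref{upper}. By Lemma~\ref{basic}$(b)$, the set $\bigcup_mD_m(\Psi)$ has a witness $h$. Put
\[ B_n=C_{h(n)+1}V_n\cap V_nC_{h(n)+1}. \]
If $g\in cV_n\cap V_nc'$, then $cV_n\cap V_nc'\subset gO_nO_n\cap O_nO_ng$. Hence the Cartesian power $B_n^r$ is covered by finitely many sets $zW_n\cap W_nz$ with $z\in F(X)^r$.

It suffices to show that every finite symmetric $E\subset F(X)$ lies in some $B_n$. Write each $g\in E$ as a word, let $\bar x(g)$ be the tuple of its letters as in Lemma~\ref{upper}, and let $\bar x$ be a nonempty tuple containing each $\bar x(g)$ as a segment. By (\ref{maxcomp}), $\Psi_{\bar x(g)}\le\Psi_{\bar x}$ for all $g\in E$. Choose $n$ with $\Psi_{\bar x}(n)\le h(n)$. Then $E\subset C_{h(n)+1}V_n$, and taking inverses gives $E\subset V_nC_{h(n)+1}$.

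$(1)\Rightarrow(5)$. By Lemmas~\ref{narrow} and~\ref{basic}$(b)$ we only need to verify $(P_m)$ for all $m$. This is trivial if $X$ is a singleton. Otherwise fix a gauge $\Psi$ and apply Lemma~\ref{lower}. Let $R_n=[n-1,n+1]\times[-1,1]$, and let $O_n$ be the set of all $u\in F(X)$ such that $H_u(n,0)$ and $H_{u^{-1}}(n,0)$ lie in the interior of $R_n$. This is an open neighborhood of $e$. By condition (1) there are finite sets $K_n$ such that every element of $F(X)$ lies in $O_nK_nO_n$ for infinitely many $n$. Choose $h(n)\in\w$ so that the second coordinate is at most $h(n)-1$ on the compact set $\bigcup_{k\in K_n}H_k(R_n)$.

Let $\bar x\in X^m$ and $g=x_m\cdots x_1$. For infinitely many $n$ we can write $g^{-1}tg=ukv$ with $u,v\in O_n$ and $k\in K_n$. Apply both sides of the equality $u^{-1}(g^{-1}tg)=kv$ to the point $(n,0)$. By Lemma~\ref{lower}$(b)$,
\[ H_{u^{-1}}(n,0)+(0,T_g(n))=H_k(H_v(n,0))\in H_k(R_n). \]
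Comparing second coordinates, we get $T_g(n)-1<h(n)-1$. By Lemma~\ref{lower}$(a)$ it follows that $\Psi_{\bar x}(n)\le h(n)$. Thus $h$ is a witness for $D_m(\Psi)$.
\hfill$\Box$
\medskip

\noindent\textbf{Proof of Theorem~\ref{levels}.}
We use Lemma~\ref{semi}. Let $X$ be pseudo-$\aleph_1$-compact and have $(P_m)$. Given neighborhoods $O_n$ of $e$, apply Lemma~\ref{upper} and take a witness $h$ for $D_m(\Psi)$. By (\ref{maxcomp}) it is also a witness for $D_j(\Psi)$ when $j\le m$. Hence $F_m(X)\subset\bigcup_nC_{h(n)+1}O_n$.

Conversely, let $F_m(X)$ be $o$-bounded in $F(X)$. Then $X$ is pseudo-$\aleph_1$-compact by Lemma~\ref{narrow}. To check $(P_m)$ we may assume that $|X|>1$. Apply Lemma~\ref{lower} to a gauge $\Psi$ and put $O_n=\{v:T_v(n)<n+1\}$. Choose finite sets $K_n$ such that each $g\in F_m(X)$ lies in $K_nO_n$ for infinitely many $n$, and let $h(n)\ge T_k(n+1)$ for all $k\in K_n$. If $g\in K_nO_n$, then $T_g(n)\le h(n)$. By Lemma~\ref{lower}$(a)$, the function $h$ is a witness for $D_m(\Psi)$.
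\hfill$\Box$
\medskip

We turn to the examples. As in \cite{BS,TZ}, they consist of a countable set together with a transfinite sequence of points approaching it. We view the family $[\w]^\w$ of infinite subsets of $\w$ as a subspace of $2^\w$, and write $\Cof$ for the family of cofinite sets. From now on, intervals are intervals of integers. The formula
\[ \nu_x(n)=\min\{k\in x:k>n\} \]
defines a gauge $\nu$ on every subspace of $[\w]^\w$. We also fix a family $\{f_\alpha:\alpha<\fd\}\subset\IM$ which is cofinal in $(\w^\w,\le)$. The next lemma is a version of an argument of Galvin and Miller \cite{GM}.

\begin{lemma}\label{gm}
Let $\Cof\subset X\subset[\w]^\w$, and let $\Psi$ be a gauge on $X$. There is $h\in\IM$ such that $\Psi_x(n)\le h(n)$ whenever $x\in X$ and $[n,h(n))\subset x$.
\end{lemma}
\begin{proof}
Fix $n$. Only finitely many sets $q\subset\w$ contain $[n,\infty)$. Let $k_n$ be the largest of the corresponding values $\Psi_q(n)$. The set $\{x\in X:\Psi_x(n)\le k_n\}$ is a neighborhood of each such $q$. So for some $l_n$ it contains every $x\in X$ with $[n,l_n)\subset x$. Take $h\in\IM$ with $h(n)\ge\max(k_n,l_n)$ for all $n$.
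\end{proof}

\noindent\textbf{Proof of Theorem~\ref{qpoint}.}
For $f\in\IM$ let $f^-(a)$ be the largest $n$ with $f(n)\le a$, or $0$ if there is none. Then $f^-\in\IS$, $f^-(a)<a$ for $a>0$, and $f(f^-(a))\le a$ for $a\ge f(0)$. Also, $f\le g$ implies $g^-\le f^-$.

First we check that $\fb=\fd$ implies $(*)$ for every free ultrafilter. Let $P\subset\IS$ have size less than $\fb$. It has an upper bound by the definition of $\fb$. Choose $f\in\IM$ which eventually dominates the function $n\mapsto\min\{a:p(a)\ge n\}$ for each $p\in P$. Then $f^-\le^*p$ for all $p\in P$, so $P$ has a lower bound as well.

Now let $\Q$ be a $Q$-point satisfying $(*)$. For each $\phi\in\IM$ there is $A\in\Q$ such that $\phi(a)\le a'$ whenever $a<a'$ are in $A$. Indeed, take $A\in\Q$ which meets each interval $[\phi^k(0),\phi^{k+1}(0))$ in at most one point, and meets these intervals only for $k$ of one parity.

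For $\alpha<\fd$ use $(*)$ to choose $l_\alpha,r_\alpha\in\IS$ with
\[ l_\alpha\le_\Q f_\beta^-\quad\mbox{and}\quad f_\beta\le_\Q r_\alpha\qquad\mbox{for all }\beta\le\alpha. \]
Passing to $\min(l_\alpha,f_0^-)$ and $\max(r_\alpha,f_0)$, we may assume that $l_\alpha(a)<a<r_\alpha(a)$ for $a>0$. Since $l_\alpha$ tends to infinity, the preceding paragraph provides $A_\alpha\in\Q$ such that $0\notin A_\alpha$ and
\begin{equation}\label{sparse}
f_\alpha(r_\alpha(a))\le l_\alpha(a')\qquad\mbox{whenever }a<a'\mbox{ are in }A_\alpha.
\end{equation}
Put
\[ x_\alpha=\bigcup_{a\in A_\alpha}[l_\alpha(a),a),\qquad y_\alpha=\bigcup_{a\in A_\alpha}[a,r_\alpha(a)), \]
and let $X=\Cof\cup\{x_\alpha,y_\alpha:\alpha<\fd\}$.

\emph{The space $X$ fails $(P_2)$.} Fix $\alpha$ and $n$, and let $p=\nu_{y_\alpha}(n)$ and $q=\nu_{x_\alpha}(p)$. There are $a,a'\in A_\alpha$ with $p\in[a,r_\alpha(a))$ and $q\in[l_\alpha(a'),a')$. We have $a\le p<q<a'$ and $n<r_\alpha(a)$, so (\ref{sparse}) gives $q\ge f_\alpha(n)$. Thus $\nu_{x_\alpha}\circ\nu_{y_\alpha}\ge f_\alpha$, and $D_2(\nu)$ is dominating. By Lemma~\ref{semi} and Theorem~\ref{levels}, the set $F_2(X)$ is not $o$-bounded in $F(X)$.

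\emph{The space $X$ is Scheepers.} Let $\Psi$ be a gauge on $X$, take $h$ from Lemma~\ref{gm}, and choose $\beta$ with $h\le f_\beta$. The set $E=\Cof\cup\{x_\alpha,y_\alpha:\alpha<\beta\}$ has size less than $\fd$. By $(*)$ there is $l\in\IS$ such that $l\le_\Q h^-$ and $l\le_\Q(\Psi_x)^-$ for all $x\in E$. We claim that
\begin{equation}\label{large}
\{a:\Psi_x(l(a))\le h(a)\}\in\Q\qquad\mbox{for every }x\in X.
\end{equation}
In each of the following cases, the assertions hold for all $a$ in some member of $\Q$.
\begin{itemize}
\item If $x\in E$, then $\Psi_x(l(a))\le\Psi_x((\Psi_x)^-(a))\le a$.
\item Let $x=x_\alpha$ with $\alpha\ge\beta$, and write $n=h^-(a)$. We have $a\in A_\alpha$, $l_\alpha(a)\le f_\beta^-(a)\le n$ and $h(n)\le a$. So $[n,h(n))\subset x$, and $\Psi_x(l(a))\le\Psi_x(n)\le h(n)\le a$.
\item Let $x=y_\alpha$ with $\alpha\ge\beta$. We have $a\in A_\alpha$ and $h(a)\le f_\beta(a)\le r_\alpha(a)$. So $[a,h(a))\subset x$, and $\Psi_x(l(a))\le\Psi_x(a)\le h(a)$.
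\end{itemize}
This proves (\ref{large}). As $l$ is finite-to-one, there is $g\in\w^\w$ with $h(a)\le g(l(a))$ for all $a$. For a nonempty finite $F\subset X$, (\ref{large}) gives infinitely many $a$ with $\Psi_F(l(a))\le g(l(a))$, and hence infinitely many $n$ with $\Psi_F(n)\le g(n)$. By Lemma~\ref{basic}$(a)$ the Lindel\"of space $X$ is $1$-Scheepers, that is, Scheepers. Its continuous images are then Scheepers too, and $A(X)$ is $o$-bounded by (A).
\hfill$\Box$
\medskip

\noindent\textbf{Proof of Theorem~\ref{hierarchy}.}
Since $\covM=\fd$, fewer than $\fd$ dense $G_\delta$-subsets of a nonempty Polish space always have a common point. We use this twice.

For $f,g\in\IM$ let
\[ I(f,g)=\{n: f(k)\le g(k)\mbox{ for all }k\in[n,g^{2m+2}(n)]\}. \]
For fixed $f$ and $n$, the condition $n\in I(f,g)$ defines an open subset of the Polish space $\IM\subset\w^\w$. Also, the functions $g$ with $f\le^*g$ are dense in $\IM$. So $I(f,g)$ is infinite for a dense $G_\delta$-set of $g$. For each $\gamma<\fd$ choose $g_\gamma\in\IM$ such that $I(f_\delta,g_\gamma)$ is infinite for all $\delta<\gamma$.

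A \emph{block} is a tuple $p=(p_0,\dots,p_{m+1})$ of natural numbers with $p_0<\dots<p_{m+1}$. Its intervals are $J_i(p)=[p_i,p_{i+1})$ for $0\le i\le m$. Let $Z_\alpha$ be the set of all sequences $z=(p^j)_{j\in\w}$ of blocks such that $f_\alpha(p^j_{m+1})\le p^{j+1}_0$ for all $j$. It is a nonempty closed subset of a countable product of countable discrete spaces. For $z\in Z_\alpha$ and $g\in\IM$ put
\[ N(z,g)=\{n:\mbox{the block }(n,g^2(n),g^4(n),\dots,g^{2m+2}(n))\mbox{ occurs in }z\}. \]
If $A\subset\w$ is infinite, then $A\cap N(z,g)$ is infinite for a dense $G_\delta$-set of $z\in Z_\alpha$. Indeed, any finite initial segment of a member of $Z_\alpha$ can be continued by the displayed block for every sufficiently large $n\in A$. Hence we can choose $z_\alpha\in Z_\alpha$ by recursion on $\alpha<\fd$ so that the set
\begin{equation}\label{generic}
I(f_\delta,g_\gamma)\cap\bigcap_{\alpha\in S}N(z_\alpha,g_\gamma)
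\end{equation}
is infinite whenever $\delta<\gamma<\fd$ and $S$ is a finite set of ordinals $\alpha$ with $\gamma\le\alpha<\fd$. At step $\alpha$ we only have to treat the triples $(\delta,\gamma,S)$ with $\max S=\alpha$, and there are fewer than $\fd$ of them.

Let $x_\alpha$ be the union of the intervals $J_i(p)$, where $p$ occurs in $z_\alpha$ and $i$ is even. Let $y_\alpha$ be the same union for odd $i$. Put $X_\gamma=\Cof\cup\{x_\alpha,y_\alpha:\alpha<\gamma\}$ and $X=X_\fd$.

\emph{The space $X$ fails $(P_{m+1})$.} Fix $\alpha$ and $n$, and write $z_\alpha=(p^j)_{j\in\w}$. Let $q_0=n$, and put $q_i=\nu_{y_\alpha}(q_{i-1})$ for odd $i$ and $q_i=\nu_{x_\alpha}(q_{i-1})$ for even $i>0$. The point $q_1$ lies in an interval of some block $p^j$. Suppose that $q_{m+1}<p_0^{j+1}$. Then for $1\le i\le m+1$ we have $q_i\in J_{e_i}(p^j)$, where $e_i$ has the parity of $i$. Since the $q_i$ increase, this forces $1\le e_1<\dots<e_{m+1}\le m$, which is impossible. Hence
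\[ q_{m+1}\ge p_0^{j+1}\ge f_\alpha(p^j_{m+1})\ge f_\alpha(n), \]
and $D_{m+1}(\nu)$ is dominating.

\emph{The space $X$ is $m$-Scheepers.} Let $\Psi$ be a gauge on $X$ and take $h$ from Lemma~\ref{gm}. For each nonempty finite $E\subset X$ choose $\delta(E)<\fd$ with $\max(h,\Psi_E)\le f_{\delta(E)}$. As $\fd$ is regular and uncountable, closing off in $\w$ steps gives $\gamma<\fd$ such that $\delta(E)<\gamma$ for all nonempty finite $E\subset X_\gamma$. Put $g=g_\gamma$. We show that $g^{2m}$ is a witness as required in Lemma~\ref{basic}$(a)$.

Let $F\subset X$ be finite. Enlarging it, we may assume that $F=E\cup\{x_\alpha,y_\alpha:\alpha\in S\}$, where $\emptyset\ne E\subset X_\gamma$ and all members of $S$ are at least $\gamma$. Let $\delta=\delta(E)$, take any $n$ in the infinite set (\ref{generic}), and put $n_i=g^{2i+1}(n)$ for $i\le m$. We claim that $\Psi_x(n_i)\le n_{i+1}$ for all $x\in F$ and $i<m$.

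If $x\in E$, then $\Psi_x(n_i)\le f_\delta(n_i)\le g(n_i)\le n_{i+1}$. Otherwise $x$ is $x_\alpha$ or $y_\alpha$ for some $\alpha\in S$. The block $p=(n,g^2(n),\dots,g^{2m+2}(n))$ occurs in $z_\alpha$, so $x$ contains $J_i(p)$ or $J_{i+1}(p)$. Accordingly, $[k,g(k))\subset x$ for $k=n_i$ or for $k=g(n_i)$. Since $n\in I(f_\delta,g)$, we have $h(k)\le f_\delta(k)\le g(k)$. The choice of $h$ now yields
\[ \Psi_x(n_i)\le\Psi_x(k)\le h(k)\le g(k)\le n_{i+1}. \]
This proves the claim. Hence $\Psi_F^m(n_0)\le n_m=g^{2m}(n_0)$, where $n_0=g(n)$ can be arbitrarily large.

By Lemma~\ref{basic}$(b)$, the space $X$ has $(P_m)$ and is not $(m+1)$-Scheepers. Lemma~\ref{semi} and Theorem~\ref{levels} give the assertions about $F_m(X)$ and $F_{m+1}(X)$.
\hfill$\Box$
\medskip

\noindent\textbf{Proof of Corollary~\ref{invariant}.}
Suppose that $Y$ is $A$-equivalent to $X$. Then $A(Y)$ is $o$-bounded, being a continuous homomorphic image of $F(X)$, and so $Y$ is pseudo-$\aleph_1$-compact by (A). Moreover, $Y$ is $l$-equivalent to $X$, because $C_p(X)$ can be identified with the space of continuous homomorphisms $A(X)\to\IR$ in the pointwise topology. It is therefore enough to treat the second case.

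Let $L:C_p(X)\to C_p(Y)$ be a linear homeomorphism and let $\Psi$ be a gauge on $Y$. Take $\varphi_n$ from Lemma~\ref{basic}$(c)$, put $\psi_n=L^{-1}\varphi_n$, and let $\Phi$ be the gauge of the array $U_{n,k}=\{x\in X:n|\psi_n(x)|<k\}$. For $y\in Y$ the functional $\psi\mapsto(L\psi)(y)$ is continuous. So there are a constant $c$ and a nonempty finite $F_y\subset X$ with $|(L\psi)(y)|\le c\max_{x\in F_y}|\psi(x)|$ for all $\psi$. It follows that $\Psi_y(n)\le\Phi_{F_y}(n)$ for $n\ge c$. For a nonempty finite $E\subset Y$ and $F=\bigcup_{y\in E}F_y$ we thus have $\Psi_E^m\le^*\Phi_F^m$ for every $m$. By Theorem~\ref{main} the space $X$ is $m$-Scheepers for all $m$, and by Lemma~\ref{basic}$(a)$ so is $Y$. Another application of Theorem~\ref{main} completes the proof.
\hfill$\Box$
\medskip

\noindent\textbf{Remark.}
We have not been able to remove $(*)$ from Theorem~\ref{qpoint}. Thus we do not know whether the second assertion of Corollary~\ref{indep} holds without the assumption $\fb=\fd$. Theorems~\ref{main} and~\ref{levels} do not depend on this question.

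\end{document}
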